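\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\newtheorem*{q}{Question}
\newtheorem*{Organisation}{Organisation}
\newtheorem*{notat}{Notation}

\DeclareMathOperator{\Ha}{H}
\DeclareMathOperator{\PW}{PW}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}

\title[Short proofs for Paley--Wiener spaces]{The failure of Nehari's theorem and Hardy's inequality for Paley--Wiener spaces: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bampouras proved that Nehari's theorem fails in the Schatten classes $S^p$, $p>4$, on the Paley--Wiener space of a convex set whose boundary has a $C^2$ piece of nonzero curvature, and that polytopes satisfy an analogue of Hardy's inequality. We give short proofs of both theorems. For the first we write down a single Hankel operator that lies in $S^p$ for every $p>4$ and has no bounded symbol. The two properties follow from Schur's test and Plancherel's theorem. The second theorem is reduced to the orthant by one pointwise estimate, which gives the constant $(\pi M)^n$ for a polytope in $\R^n$ with $M$ facets.
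\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$ be nonempty, open and convex. Its Paley--Wiener spaces are
$$\PW^q(\Omega)=\{f\in L^q(\R^n):\supp\widehat f\subset\overline\Omega\},\qquad q=1,2,$$
where $\widehat f(x)=\int f(t)e^{-2\pi i\langle x,t\rangle}dt$, and we abbreviate $\PW^2(\Omega)$ to $\PW(\Omega)$. A distribution $\widehat\phi$ on $2\Omega$ defines a Hankel operator on $\PW(\Omega)$ through
\begin{equation}\label{def}
\widehat{\Ha_\phi f}(x)=\int_\Omega\widehat\phi(x+y)\widehat f(y)\,dy,\qquad x\in\Omega,\quad \widehat f\in C_c^\infty(\Omega).
\end{equation}
A bounded symbol for $\Ha_\phi$ is a function $\psi\in L^\infty(\R^n)$ with $\Ha_\psi=\Ha_\phi$. An operator with a bounded symbol is bounded. For a half-line the converse is Nehari's theorem \cite{Nehari}, and for an interval it is due to R. Rochberg \cite{Rochberg}. O. F. Brevig and K.--M. Perfekt \cite{BrevigPerfekt} found that the converse is false for the disc, and K. Bampouras \cite{Bfailure} extended this to every bounded convex set other than a polytope. One is led to strengthen the hypothesis on the operator.

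\begin{q}
Given $\Omega$ and $1\le p<\infty$, must a Hankel operator in the Schatten class $S^p(\PW(\Omega))$ have a bounded symbol?
\end{q}

When the answer is yes, Nehari's theorem is said to hold for $p$. Bampouras \cite[Theorem 1.1]{B} showed that curvature makes it fail for each $p>4$. Our main purpose is to give a simple proof of this result. It produces one explicit counterexample for all these exponents.

\begin{theo}\label{curved}
Let $n\ge2$, and let $\Omega\subset\R^n$ be convex, bounded or not. Assume that a nonempty relatively open part of $\partial\Omega$ is a $C^2$ hypersurface of nonzero Gaussian curvature. Then some Hankel operator belongs to $S^p(\PW(\Omega))$ for every $p>4$ and has no bounded symbol.
\end{theo}

As in \cite{B}, we place $N$ small bumps near the boundary of $2\Omega$ so that they act on disjoint parts of $\Omega$. This idea is from \cite{BrevigPerfekt}, and our scales are those of \cite{B}. The simplification is in the analysis of the bumps. The proof in \cite{B} passes to a norm inequality by the closed graph and open mapping theorems. It then uses the Hausdorff--Young theorem for integral operators, an optimized $L^1$ estimate for the sum of the bumps, and three geometric lemmas on balls and pyramids. We need none of these steps. One bound on the row integrals of the kernel shows that the $S^p$ norm is $O(N^{2/p})$, Plancherel's theorem shows that a bounded symbol has norm $\gtrsim N^{1/2}$, and the geometry comes from Taylor's formula. Since the bumps are nonnegative, different scales can just be added.

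The same exponent occurs for Hankel forms on the infinite torus. There Bampouras \cite{Bmult} obtained counterexamples for $p>4$, and a preprint of T. Ma, Y. Lu and C. Zu \cite{MLZ} identifies $4$ as the exact threshold. For Paley--Wiener spaces, Nehari's theorem is now known to hold for $p=2$ whenever $\Omega$ contains no line \cite{BHelson}. We do not address the range $2<p\le4$.

The case $p=2$ is governed by the weight
$$\omega_\Omega(x)=m(\Omega\cap(x-\Omega)),\qquad x\in2\Omega.$$
For the half-line this weight is $x$, the one in Hardy's inequality for $H^1$. The second main result of \cite{B} is Hardy's inequality for polytopes, which we prove with an explicit constant.

\begin{theo}\label{poly}
Let $P\subset\R^n$ be a nonempty intersection of $M$ open half-spaces that contains no line, for example the interior of a polytope with $M$ facets. Then
$$\int_{2P}\frac{|\widehat f(x)|}{\omega_P(x)}\,dx\le(\pi M)^n\|f\|_{L^1},\qquad f\in\PW^1(2P).$$
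Moreover, every Hankel operator in $S^2(\PW(P))$ has a bounded symbol.
\end{theo}

In \cite{B} the inequality is first proved for simple polytopes by a partition of unity. A general polytope is then exhausted by simple ones, obtained by perturbing the vertices of its polar. We instead bound $1/\omega_P$, on all of $2P$ at once, by the reciprocal weights of finitely many simplicial cones containing $P$, so that no localization or approximation is needed. The bound itself is known: up to the constant it is the lower estimate in \cite[Lemma 4.3]{BHelson}, where it serves to characterize the Schatten classes. Our point is that it reduces Theorem \ref{poly} directly to the orthant.

Apart from the value of the constant, the inequality for unbounded $P$ is also known. It is contained in the classification of weighted Fourier inequalities for polyhedra by Bampouras and Perfekt \cite[Theorem 1.2]{BP}, whose proof we have not compared with ours. Other powers of the weight, studied there and in \cite[Theorem 1.3]{B}, are not considered in this note.

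\begin{Organisation}
Section \ref{sec2} contains the counterexample and Section \ref{sec3} the proof of Theorem \ref{poly}. No result of the recent papers cited above is used in the proofs.
\end{Organisation}

\begin{notat}
Lebesgue measure is denoted by $m$, and $B(x,r)$ is an open ball. We write $x=(x',x_n)$ with $x'\in\R^{n-1}$. The constants implicit in $\lesssim$ and $\gtrsim$ depend only on $\Omega$.
\end{notat}

\section{The construction and proof of Theorem \ref{curved}}\label{sec2}
By \eqref{def}, $\Ha_\phi$ is unitarily equivalent to the operator on $L^2(\Omega)$ with kernel $\widehat\phi(x+y)$. Letting $\widehat f$ tend to the point mass at $y\in\Omega$ recovers $\widehat\phi$ on $y+\Omega$. Hence $\Ha_\psi=\Ha_\phi$ if and only if $\widehat\psi=\widehat\phi$ as distributions on $2\Omega$.

In this section $\Omega$ is as in Theorem \ref{curved}. We first choose the positions of the bumps.

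\begin{lm}\label{caps}
For every sufficiently small $r>0$ there are $N\gtrsim r^{-(n-1)/2}$ points $z_1,\dots,z_N\in\Omega$ with $2r\le\dist(z_j,\partial\Omega)\le4r$, such that the sets
$$D_j=\{x\in\Omega: x+y\in B(2z_j,r)\text{ for some }y\in\Omega\}$$
are pairwise disjoint and their union $D$ satisfies $m(D)\lesssim r$.
\end{lm}

\begin{proof}
The statement is invariant under rigid motions. We may therefore assume that, in a ball $V=B(0,4\rho)$, the set $\Omega$ is given by
$$d(x):=x_n-h(x')>0,$$
where $h$ is convex and $C^2$, $h(0)=0$ and $\nabla h(0)=0$. The curvature assumption makes the Hessian of $h$ at $0$ positive definite. After decreasing $\rho$ we have $|\nabla h|\le1$, and Taylor's formula gives $c>0$ such that
\begin{equation}\label{taylor}
\ell_u(x):=x_n-h(u)-\langle\nabla h(u),x'-u\rangle\ge d(x)+c|x'-u|^2
\end{equation}
for $x\in V$ and $|u|\le\rho$. The affine function $\ell_u$ is positive on all of $\Omega$, because a tangent hyperplane of a convex set supports it. Both $d$ and $\ell_u$ are $2$-Lipschitz.

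Put $\delta=\sqrt{10r/c}$, and let $r$ be so small that $2\delta+10r<\rho$. For $|u|\le\rho$ let $z_u=(u,h(u)+4r)$. Then $d(z_u)=\ell_u(z_u)=4r$, so $2r\le\dist(z_u,\partial\Omega)\le4r$. If $x,y\in\Omega$ and $x+y\in B(2z_u,r)$, then
$$\ell_u(x)<\ell_u(x)+\ell_u(y)=2\ell_u\Big(\frac{x+y}{2}\Big)<10r.$$
Thus the set $D_u$ belonging to $z_u$ lies in the cap $K_u=\{x\in\Omega:\ell_u(x)<10r\}$. By \eqref{taylor}, every $x\in K_u\cap V$ satisfies
\begin{equation}\label{box}
|x'-u|<\delta,\qquad 0<d(x)<10r,
\end{equation}
and hence $|x|\le2|x'|+d(x)<3\rho$. The cap is convex and contains $z_u\in V$, so it cannot leave $V$. Therefore \eqref{box} holds on all of $D_u$.

Now let $u$ run through the points of $2\delta\mathbb{Z}^{n-1}$ with $|u|\le\rho$. There are $\gtrsim r^{-(n-1)/2}$ of them. By \eqref{box} the sets $D_u$ are disjoint and lie in $\{|x'|<2\rho,\ 0<d(x)<10r\}$, which has measure $\lesssim r$.
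\end{proof}

With these points, put $B_j=B(2z_j,r)$ and $v=m(B(0,r))$, and define
$$\widehat\phi_r=\frac1v\sum_{j=1}^N\chi_{B_j}.$$
The balls $B_j$ are disjoint, since $\frac12B_j\subset D_j$.

\begin{lm}\label{upper}
For $2\le p<\infty$ we have $\|\Ha_{\phi_r}\|_{S^p}\lesssim r^{-(n-1)/p}$.
\end{lm}

\begin{proof}
For $x\in\Omega$, the set $x+\Omega$ meets at most one ball $B_j$, and it meets none if $x\notin D$. Hence
$$\int_\Omega\widehat\phi_r(x+y)\,dy\le\chi_D(x),\qquad x\in\Omega.$$
The kernel is symmetric and nonnegative, so Schur's test gives $\|\Ha_{\phi_r}\|\le1$. All singular values are thus at most $1$. Since $\widehat\phi_r\le1/v$, the same inequality yields
\[
\|\Ha_{\phi_r}\|_{S^p}^p\le\|\Ha_{\phi_r}\|_{S^2}^2=\int_\Omega\int_\Omega\widehat\phi_r(x+y)^2\,dy\,dx\le\frac{m(D)}v\lesssim r^{1-n}.\qedhere
\]
\end{proof}

Next we bound the symbols from below. The estimate is a local form of the necessity of C. Fefferman's condition for nonnegative Fourier transforms of BMO functions; compare \cite{SS}.

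\begin{lm}\label{lower}
Let $\psi\in L^\infty(\R^n)$, and suppose that on $2\Omega$ the distribution $\widehat\psi$ is a locally integrable function with $\widehat\psi\ge\widehat\phi_r$. Then $\|\psi\|_{L^\infty}\gtrsim r^{-(n-1)/4}$.
\end{lm}

\begin{proof}
Choose a Schwartz function $g$ with $\chi_{B(0,2r)}\le\widehat g\le\chi_{B(0,3r)}$. For $x\in B_j$, the nonnegative test function $\widehat g(x-\cdot)$ equals $1$ on $B_j$ and is supported in $B(2z_j,4r)\subset2\Omega$. Hence $\widehat{\psi g}=\widehat\psi\ast\widehat g\ge1$ on every $B_j$. By Plancherel's theorem,
$$Nv\le\|\psi g\|_{L^2}^2\le\|\psi\|_{L^\infty}^2\|\widehat g\|_{L^2}^2\le3^nv\|\psi\|_{L^\infty}^2.$$
It remains to recall that $N\gtrsim r^{-(n-1)/2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{curved}}]
Let $r_k=2^{-k}$, take $k_0\geq1$ so large that Lemma \ref{caps} applies for $k\ge k_0$, and set
$$\widehat\phi=\sum_{k\ge k_0}c_k\widehat\phi_{r_k},\qquad c_k=k\,r_k^{(n-1)/4}.$$
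The $k$th term is supported within distance $9r_k$ of $\partial(2\Omega)$, so the sum is locally finite in $2\Omega$. For every $p>4$, Lemma \ref{upper} gives
$$\sum_{k\ge k_0}c_k\|\Ha_{\phi_{r_k}}\|_{S^p}\lesssim\sum_{k\ge k_0}k\,2^{-k(n-1)(\frac14-\frac1p)}<\infty.$$
Thus $\sum c_k\Ha_{\phi_{r_k}}$ converges in $S^p$, and testing against functions with Fourier transform in $C_c^\infty(\Omega)$ shows that its sum is $\Ha_\phi$.

If $\psi$ were a bounded symbol for $\Ha_\phi$, then $\widehat\psi=\widehat\phi\ge c_k\widehat\phi_{r_k}$ on $2\Omega$. Lemma \ref{lower}, applied to $\psi/c_k$, would give $\|\psi\|_{L^\infty}\gtrsim k$ for every $k\ge k_0$, which is impossible.
\end{proof}

\section{Hardy's inequality for polyhedra}\label{sec3}
We begin with the orthant. For $n=1$ the following lemma is the classical inequality of Hardy in the form of E. Hille and J. D. Tamarkin \cite{HT}. The iteration over the variables is that of H. Helson \cite{Helson}, and is also used in \cite{B}.

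\begin{lm}\label{orthant}
For $f\in\PW^1(\R_+^n)$,
$$\int_{\R_+^n}\frac{|\widehat f(x)|}{x_1\cdots x_n}\,dx\le\pi^n\|f\|_{L^1}.$$
\end{lm}

\begin{proof}
For $n=1$, the Riesz factorization theorem gives $f=gh$ with $g,h\in\PW(\R_+)$ and $\|g\|_{L^2}\|h\|_{L^2}=\|f\|_{L^1}$. By Hilbert's integral inequality,
$$\int_0^\infty\frac{|\widehat f(x)|}x\,dx\le\int_0^\infty\!\!\int_0^\infty\frac{|\widehat g(x)||\widehat h(y)|}{x+y}\,dx\,dy\le\pi\|g\|_{L^2}\|h\|_{L^2}.$$

For $n>1$, let $G(t',x_n)$ be the Fourier transform of $f$ in the last variable only. For each $x_n$, the integrable function $G(\cdot,x_n)$ has Fourier transform $\widehat f(\cdot,x_n)$. So it belongs to $\PW^1(\R_+^{n-1})$, and it vanishes almost everywhere if $x_n<0$. By Fubini's theorem, $f(t',\cdot)\in\PW^1(\R_+)$ for almost every $t'$. The induction hypothesis and the case $n=1$ now give
\[
\int_{\R_+^n}\frac{|\widehat f(x)|}{x_1\cdots x_n}\,dx\le\pi^{n-1}\int_{\R^{n-1}}\int_0^\infty\frac{|G(t',x_n)|}{x_n}\,dx_n\,dt'\le\pi^n\|f\|_{L^1}.\qedhere
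\]
\end{proof}

Let $P$ be as in Theorem \ref{poly}, and write
$$2P=\{x\in\R^n:s_i(x)>0,\ i=1,\dots,M\},\qquad s_i(x)=\langle a_i,x\rangle-b_i.$$
The vectors $a_i$ span $\R^n$, because $P$ contains no line. Let $\mathcal I$ be the family of sets $I\subset\{1,\dots,M\}$ for which $(a_i)_{i\in I}$ is a basis, and put
$$W_I(x)=\frac{|\det(a_i)_{i\in I}|}{\prod_{i\in I}s_i(x)},\qquad x\in2P,\quad I\in\mathcal I.$$
The next lemma rests on the maximal determinant argument familiar from Auerbach's lemma. It is proved in this way in \cite[Lemma 4.3]{BHelson}, with $n^n$ in place of $n!$.

\begin{lm}\label{weight}
For $x\in2P$ we have $1/\omega_P(x)\le n!\max_{I\in\mathcal I}W_I(x)$.
\end{lm}

\begin{proof}
Put $v_i=a_i/s_i(x)$. The two points $(x\pm y)/2$ lie in $P$ exactly when $y$ belongs to
$$K=\{y\in\R^n:|\langle v_j,y\rangle|<1,\ j=1,\dots,M\},$$
so $\omega_P(x)=2^{-n}m(K)$. Choose $I$ to maximize $W_I(x)=|\det(v_i)_{i\in I}|$. By Cramer's rule, the coordinates of each $v_j$ in the basis $(v_i)_{i\in I}$ have modulus at most $1$. Hence $K$ contains the set $\{y:\sum_{i\in I}|\langle v_i,y\rangle|<1\}$, whose measure is $2^n/(n!\,W_I(x))$.
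\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{poly}}]
Let $f\in\PW^1(2P)$ and $I\in\mathcal I$. The affine bijection $x\mapsto(s_i(x))_{i\in I}=Ax-b$ maps $2P$ into $\R_+^n$. The function $F(t)=|\det A|e^{-2\pi i\langle b,t\rangle}f(A^Tt)$ satisfies $\widehat F(Ax-b)=\widehat f(x)$ and $\|F\|_{L^1}=\|f\|_{L^1}$. In particular $F\in\PW^1(\R_+^n)$, and Lemma \ref{orthant} gives
$$\int_{2P}|\widehat f(x)|W_I(x)\,dx=\int_{\R_+^n}\frac{|\widehat F(s)|}{s_1\cdots s_n}\,ds\le\pi^n\|f\|_{L^1}.$$
Summing over $I$ and using Lemma \ref{weight}, we obtain
$$\int_{2P}\frac{|\widehat f(x)|}{\omega_P(x)}\,dx\le n!\binom Mn\pi^n\|f\|_{L^1}\le(\pi M)^n\|f\|_{L^1}.$$

The last assertion follows by Helson's duality argument \cite{Helson}, as in \cite{B}. If $\Ha_\phi\in S^2$, then its kernel $\widehat\phi(x+y)$ belongs to $L^2(P\times P)$. Passing to the variables $x+y$ and $y$ shows that $\widehat\phi$ is a function on $2P$, with $\int_{2P}|\widehat\phi|^2\omega_P=\|\Ha_\phi\|_{S^2}^2$. For $\widehat f\in C_c^\infty(2P)$, the Cauchy--Schwarz inequality and the bound $|\widehat f|\le\|f\|_{L^1}$ give
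$$\Big|\int_{2P}\widehat\phi\,\widehat f\,\Big|\le\|\Ha_\phi\|_{S^2}\Big(\int_{2P}\frac{|\widehat f|^2}{\omega_P}\Big)^{1/2}\le(\pi M)^{n/2}\|\Ha_\phi\|_{S^2}\|f\|_{L^1}.$$
By the Hahn--Banach theorem there is $\psi\in L^\infty(\R^n)$ with $\int_{2P}\widehat\phi\,\widehat f=\int\psi(t)f(-t)\,dt$ for all such $f$. This says that $\widehat\psi=\widehat\phi$ on $2P$, so $\psi$ is a bounded symbol for $\Ha_\phi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bfailure} K. Bampouras, \emph{On the failure of the Nehari theorem for Paley--Wiener spaces}, arXiv:2303.01208 (2023).

\bibitem{B} K. Bampouras, \emph{Nehari's theorem and Hardy's inequality for Paley--Wiener spaces}, arXiv:2504.05986 (2025).

\bibitem{BHelson} K. Bampouras, \emph{Helson inequality, Hankel operators, and weak factorization on Paley--Wiener spaces of convex domains}, arXiv:2609.10730 (2026).

\bibitem{Bmult} K. Bampouras, \emph{Failure of Nehari's theorem for multiplicative Hankel forms in Schatten classes II}, arXiv:2610.06728 (2026).

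\bibitem{BP} K. Bampouras and K.--M. Perfekt, \emph{Boundary-weighted Fourier inequalities for convex domains}, arXiv:2608.19806 (2026).

\bibitem{BrevigPerfekt} O. F. Brevig and K.--M. Perfekt, \emph{The Nehari problem for the Paley--Wiener space of a disc}, arXiv:2203.04653 (2022).

\bibitem{Helson} H. Helson, \emph{Hankel forms and sums of random variables}, Studia Math. \textbf{176} (2006), 85--92.

\bibitem{HT} E. Hille and J. D. Tamarkin, \emph{On the absolute integrability of Fourier transforms}, Fund. Math. \textbf{25} (1935), 329--352.

\bibitem{MLZ} T. Ma, Y. Lu and C. Zu, \emph{Nehari's problem on the polydisc and the Schatten class threshold for Helson forms}, arXiv:2612.27073 (2026).

\bibitem{Nehari} Z. Nehari, \emph{On bounded bilinear forms}, Ann. of Math. (2) \textbf{65} (1957), 153--162.

\bibitem{Rochberg} R. Rochberg, \emph{Toeplitz and Hankel operators on the Paley--Wiener space}, Integral Equations Operator Theory \textbf{10} (1987), 187--235.

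\bibitem{SS} W. T. Sledd and D. A. Stegenga, \emph{An $H^1$ multiplier theorem}, Ark. Mat. \textbf{19} (1981), 265--270.

\end{thebibliography}

\end{document}
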